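\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\ulim}{\lim\nolimits_{\U}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\bfseries A short proof of the inverse theorem for sumsets of sets of positive density in the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ackelsberg and Richter described the sets $A,B\subseteq\N$ with $d(A)>0$ and $d(A+B)=d(A)+d(B)<1$ for which $B$ meets every residue class, even when the density of $A+B$ is taken only along a sequence of scales. We give a short proof of their theorem. The only result on sumsets that it uses is Kneser's 1956 theorem for connected compact groups. We also show that one quantifier in the original statement must be corrected: in the degenerate case, the residue class that $B$ nearly misses can depend on the scale.
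\end{abstract}

\tableofcontents

\section{Introduction}

In many abelian groups the sumset $A+B=\{a+b:a\in A,\ b\in B\}$ is at least as large as $A$ and $B$ put together, unless a subgroup interferes. An inverse theorem describes the pairs that attain this bound. For connected compact groups both the bound and the description are due to Kneser. We write $\T=\R/\Z$.

\begin{Theorem}[Kneser's theorem in connected groups, {\cite[S\"atze 1 and 2]{Kneser56}}]\label{thm:kneser}
Let $G$ be a connected compact abelian group with Haar probability measure $m$ and inner measure $m_*$, and let $P,Q\subseteq G$ be measurable sets of positive measure. Then
\[
m_*(P+Q)\geq\min\{1,\,m(P)+m(Q)\}.
\]
If $m_*(P+Q)=m(P)+m(Q)<1$, then $P\subseteq\psi^{-1}(I)$ and $Q\subseteq\psi^{-1}(J)$ for a continuous surjective homomorphism $\psi\colon G\to\T$ and closed intervals $I,J\subseteq\T$ of lengths $m(P)$ and $m(Q)$.
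\end{Theorem}

In $\N=\{1,2,\dots\}$, size is measured by density. Put $[N]=\{1,\dots,N\}$. For $S\subseteq\Z$ and a sequence $\bN=(N_s)_{s\in\N}$ of natural numbers tending to infinity, let
\[
d(S)=\lim_{N\to\infty}\frac{|S\cap[N]|}{N},\qquad
d_{\bN}(S)=\lim_{s\to\infty}\frac{|S\cap[N_s]|}{N_s},
\]
provided that the limits exist. Kneser \cite{Kneser53} also proved a sumset inequality for densities, and Erd\H{o}s and Graham \cite[p.~51]{EG80} asked for the pairs with $d(A+B)=d(A)+d(B)$. Ackelsberg and Richter \cite{AR26} answered this when $B$ \emph{meets every residue class}, that is, when $B$ intersects $a\N+b$ for all $a,b\in\N$. The purpose of this paper is to give a short proof of their result.

\begin{Theorem}[Inverse theorem in the integers, cf.~{\cite[Theorem 1.4]{AR26}}]\label{thm:main}
Let $A,B\subseteq\N$ have densities $\alpha>0$ and $\beta\geq0$ with $\alpha+\beta<1$. Assume that $B$ meets every residue class and that $d_{\bN}(A+B)=\alpha+\beta$, where $N_s\to\infty$. Then there are $h\in\N$ and $a_0\in\{0,\dots,h-1\}$ such that $A+a_0\subseteq h\N$ and one of the following holds.
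\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item\label{case:bohr} There are $b_0\in\{0,\dots,h-1\}$, an irrational $\theta\in\T$ and closed intervals $I,J\subseteq\T$ with
\[
A+a_0\subseteq\{n\in h\N:n\theta\in I\},\qquad
B+b_0\subseteq\{n\in h\N:n\theta\in J\}\cup(\N\setminus h\N),
\]
and in each inclusion the two sides differ by a set of density zero.
\item\label{case:per} We have $d_{\bN}(A\triangle(A-t))=d_{\bN}(B\triangle(B-t))=0$ for all $t\in h\N$, and there are $b_0(s)\in\{0,\dots,h-1\}$ with
\[
\big|\big((B+b_0(s))\triangle(\N\setminus h\N)\big)\cap[N_s]\big|=o(N_s).
\]
\end{enumerate}
\end{Theorem}

The sets called $A_0$, $B_0$ and $B_1$ in \cite{AR26} are $A+a_0$, $(B+b_0)\cap h\N$ and $(B+b_0)\setminus h\N$. Apart from notation, the two statements differ in one point: in \cite{AR26}, the residue $b_0$ in case~\ref{case:per} does not depend on $s$. In that form the statement is false, as we show in Section~\ref{sec:example}. The correction costs little. Sorting the indices by the value of $b_0(s)$ splits $\bN$, up to finitely many terms, into at most $h$ subsequences, and the original conclusion holds along each of them. If $\bN$ is increasing and $N_{s+1}/N_s$ is bounded, then comparing the two descriptions of $B\cap[N_s]$ gives $b_0(s)=b_0(s+1)$ for large $s$, so the original conclusion holds along $\bN$ itself. This covers the case $d(A+B)=d(A)+d(B)$.

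The proof in \cite{AR26} develops uniformity seminorms at intermediate scales, together with structure theorems for them. It combines these with the arithmetic regularity and removal lemmas, Griesmer's inverse and stability theorems \cite{Griesmer14,Griesmer19}, Schnirelmann's inequality, discrepancy estimates, and an ergodic argument. None of these is needed here. We use Theorem~\ref{thm:kneser} and textbook harmonic analysis, and we prove everything else.

Our method has several precedents. Eberhard, Green and Manners \cite{EGM14} used the regularity lemma of Green and Tao \cite{GT10} to model a dense subset of $[N]$ on $\Z/q\Z\times[0,1]\times\T^d$, and applied a Kneser-type inequality on the torus fibers. Jing and Mudgal \cite{JM26} apply an inverse theorem on those fibers. We use a limiting form of this model, built in the manner of Szegedy's limits of functions on groups \cite{Szegedy18}, which Griesmer \cite{Griesmer19} applied to small sumsets. Reductions to compact groups also underlie the inverse theorems of Bj\"orklund and Fish \cite{BF19} for upper Banach density. Treating the complement of a sumset as a third set is a standard device; see for instance \cite{BDM15}. From \cite{AR26} we keep the plan of first finding local structure, then making the residue classes global, and then excluding rational frequencies.

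\section{Notation}

We write $e(y)=e^{2\pi iy}$, and $\|y\|$ for the distance from $y\in\T$ to $0$. A \emph{character} is a continuous homomorphism to $\T$. Throughout, $K$ is a compact metrizable abelian group with Haar probability measure $m$. Its identity component is $K^\circ$, with Haar probability measure $m^\circ$. For a bounded Borel function $f$ on $K$ we put
\[
f^\circ(u)=\int_{K^\circ}f(u+z)\,dm^\circ(z).
\]
Identities and inequalities between measurable functions hold almost everywhere, and $\|\cdot\|_\infty$ is the essential supremum. We recall that translation is continuous in $L^1$ and $L^2$, that characters of closed subgroups extend to $K$, and that the cosets of open subgroups give a base for the topology of $K/K^\circ$.

Let $H$ be an open subgroup of $K$, and let $\chi$ be a character of $H$ that is nontrivial on $K^\circ$. Then $\chi$ is surjective and measure preserving. For $0<\ell<1$ we define the \emph{Bohr interval}
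\[
W_\chi(\ell)=\{k\in H:\|\chi(k)\|<\ell/2\}.
\]
Any translate of $W_\chi(\ell)$, given up to a null set, determines $\chi$ up to sign. Indeed, its stabilizer modulo null sets is $\ker\chi$, and the only continuous automorphisms of $\T$ are $\pm\mathrm{id}$. The same holds for preimages of intervals under nontrivial characters of $K^\circ$.

For a nonprincipal ultrafilter $\U$ on $\N$, we write $\ulim$ for the limit in $s$ along $\U$, and $d_\U(S)=\ulim|S\cap[N_s]|/N_s$. The symbol $\E_n$ denotes the average over $n\in[N_s]$.

\section{Outline of the proof}

It is convenient to work with one ultrafilter at a time.

\begin{Theorem}\label{thm:ultra}
Let $A,B,\bN$ be as in Theorem~\ref{thm:main}, and let $\U$ be a nonprincipal ultrafilter. Then there are $h\in\N$ and $a_0,b_0\in\{0,\dots,h-1\}$ such that $A+a_0\subseteq h\N$ and either case~\ref{case:bohr} of Theorem~\ref{thm:main} holds, or
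\begin{equation}\label{eq:per}
d_\U\big(A\triangle(A+h)\big)=d_\U\big((B+b_0)\triangle(\N\setminus h\N)\big)=0.
\end{equation}
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If case~\ref{case:bohr} fails, then \eqref{eq:per} holds for every $\U$. It forces $h=1/(1-\beta)$, so $h$ and $a_0$ do not depend on $\U$. Choose $b_0(s)$ to minimize the cardinality displayed in case~\ref{case:per}. A bounded sequence that tends to $0$ along every nonprincipal ultrafilter tends to $0$. Hence that cardinality is $o(N_s)$, and $d_{\bN}(A\triangle(A+h))=0$. The remaining assertions follow from the triangle inequality.
\end{proof}

From now until the end of Section~\ref{sec:end} we fix $A,B,\bN,\U$ as in Theorem~\ref{thm:ultra}, and put
\[
D=\N\setminus(A+B),\qquad \delta=d_\U(D)=1-\alpha-\beta>0.
\]

\paragraph{Outline of the proof of Theorem~\ref{thm:ultra}.}
We study the difference set $D-A$, which avoids $B$. In Section~\ref{sec:model} we replace $A$, $B$ and $D$ by functions on $[0,1]\times K$. The first coordinate records the position $n/N_s$, and the compact group $K$ records residues and linear phases.

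The differences between $D$ at position $x+t$ and $A$ at position $x$ lie in a set $U_t\subseteq K$ that avoids $B$ at position $t$. Thus $m(U_t)\leq1-\beta=\alpha+\delta$ for almost every $t$. The main observation is that $m(U_t)$ is lower semicontinuous, so the bound also holds at $t=0$. This takes the place of the intermediate scales of \cite{AR26}. At $t=0$ we can use the individual elements of $B$, because adding a fixed integer does not change the position. Since they meet every residue class, they remove the obstructions to Kneser's inequality in $K$. That inequality is then an equality at almost every position, and Section~\ref{sec:compact} describes the equality case. We carry this out in Section~\ref{sec:fiber} and return to the integers in Section~\ref{sec:end}.

\section{Difference sets in compact abelian groups}\label{sec:compact}

We first make Theorem~\ref{thm:kneser} insensitive to null sets, by the usual argument with density points.

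\begin{Lemma}\label{lem:ae}
Let $P,Q,U\subseteq K^\circ$ be Borel sets with $m^\circ(P),m^\circ(Q)>0$, and suppose that $v-u\in U$ for almost every $(u,v)\in P\times Q$. Then $m^\circ(U)\geq\min\{1,m^\circ(P)+m^\circ(Q)\}$. If $m^\circ(U)=m^\circ(P)+m^\circ(Q)<1$, then $P,Q,U$ agree up to null sets with $\psi^{-1}(I)$, $\psi^{-1}(J)$, $\psi^{-1}(J-I)$, for a nontrivial character $\psi$ of $K^\circ$ and intervals $I,J\subseteq\T$.
\end{Lemma}

\begin{proof}
By Fubini's theorem, almost all of $Z=\{w:m^\circ((P+w)\cap Q)>0\}$ lies in $U$. Let $(V_j)$ be a decreasing base of open neighborhoods of $0$ in $K^\circ$. The functions $u\mapsto m^\circ((P-u)\cap V_j)/m^\circ(V_j)$ tend to $1_P$ in $L^1$, and likewise for $Q$. Along a subsequence, they tend to $1$ at every point of some sets $P'\subseteq P$ and $Q'\subseteq Q$ of full measure. If $u\in P'$ and $v\in Q'$, then $P-u$ and $Q-v$ both fill more than half of some $V_j$, so $v-u\in Z$. Now apply Theorem~\ref{thm:kneser} to $-P'$ and $Q'$. In the equality case this describes $P$ and $Q$. Then $Z$ is the preimage of the interior of $J-I$, so it has the same measure as $U$.
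\end{proof}

The next proposition extends this to functions on a group that need not be connected. Griesmer \cite{Griesmer14} treated the equality case for sets in arbitrary compact abelian groups. Hypothesis \ref{hyp:b} excludes the complicated cases of his classification and allows a direct proof. Within this section, $\alpha$ and $\delta$ are arbitrary positive numbers.

\begin{Proposition}\label{prop:compact}
Let $f,g\colon K\to[0,1]$ be Borel functions with integrals $\alpha,\delta>0$, and let $U\subseteq K$ be a Borel set. Suppose that
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item\label{hyp:a} $f(u)g(v)=0$ for almost every $(u,v)$ with $v-u\notin U$, and
\item\label{hyp:b} $\|f^\circ\|_\infty+\|g^\circ\|_\infty\leq1$.
\end{enumerate}
Then $m(U)\geq\alpha+\delta$. If equality holds, then there are an open subgroup $H$, of index $h$ say, and $u_0,v_0\in K$ such that
\begin{equation}\label{eq:cosets}
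f^\circ=h\alpha\,1_{u_0+H},\qquad g^\circ=h\delta\,1_{v_0+H},\qquad 1_U^\circ=h(\alpha+\delta)\,1_{v_0-u_0+H}.
\end{equation}
If in addition $h(\alpha+\delta)<1$, then there is a character $\chi$ of $H$, nontrivial on $K^\circ$, such that for a suitable choice of $u_0,v_0$,
\begin{equation}\label{eq:bohr}
f=1_{u_0+W_\chi(h\alpha)},\qquad g=1_{v_0+W_\chi(h\delta)},\qquad 1_U=1_{v_0-u_0+W_\chi(h\alpha+h\delta)}.
\end{equation}
\end{Proposition}

Each one of $f$, $g$, $U$ therefore determines $H$ and, in the last case, determines $\chi$ up to sign.

\begin{proof}
\textbf{Step 1. The inequality.}
Put $P=\{f^\circ>0\}$, $Q=\{g^\circ>0\}$ and $r=1_U^\circ$, and consider the following subsets of $K^\circ$:
\[
P(u)=\{z:f(u+z)>0\},\quad Q(v)=\{z:g(v+z)>0\},\quad U(w)=\{z:w+z\in U\}.
\]
By \ref{hyp:a} and Fubini's theorem, Lemma~\ref{lem:ae} applies to $P(u),Q(v),U(v-u)$ for almost every $(u,v)\in P\times Q$. Together with \ref{hyp:b}, it gives
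\begin{equation}\label{eq:fiber}
r(v-u)\geq\min\{1,\,m^\circ(P(u))+m^\circ(Q(v))\}\geq f^\circ(u)+g^\circ(v).
\end{equation}
We may replace $(f,g,U)$ by $(g,f,-U)$, so assume $m(P)\leq m(Q)$. Then
\begin{equation}\label{eq:chain}
m(P)m(U)\geq\int_P\int_Q r(v-u)\,dv\,du\geq m(Q)\alpha+m(P)\delta\geq m(P)(\alpha+\delta).
\end{equation}

\textbf{Step 2. The subgroup.}
Suppose $m(U)=\alpha+\delta$. Equality in \eqref{eq:chain} means that $m(P)=m(Q)$ and that, for almost every $u\in P$,
\begin{equation}\label{eq:tight}
r(v-u)=\big(f^\circ(u)+g^\circ(v)\big)1_Q(v)\qquad\text{for almost every }v\in K.
\end{equation}
Integrating in $v$ gives $f^\circ=\alpha/m(Q)$ on $P$. By symmetry, $g^\circ=\delta/m(P)$ on $Q$. Let $H$ be the stabilizer of $1_Q\in L^1(K)$, a closed subgroup. By \eqref{eq:tight}, the translate $Q-u$ is the same up to null sets for almost every $u\in P$. So almost all of $P$ lies in one coset of $H$, and $m(H)\geq m(P)=m(Q)>0$. Hence $H$ is open and, up to null sets, $Q$ is a union of cosets of $H$. The last inequality then forces both $P$ and $Q$ to be single cosets. This proves \eqref{eq:cosets}.

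\textbf{Step 3. The character.}
Suppose also that $h(\alpha+\delta)<1$, and translate $f,g,U$ so that all three cosets equal $H$. For almost every $(u,v)\in H^2$, both inequalities in \eqref{eq:fiber} are equalities, with value less than $1$. So $f(u+\cdot)$ and $g(v+\cdot)$ are the indicator functions of $P(u)$ and $Q(v)$ on $K^\circ$, and the equality case of Lemma~\ref{lem:ae} applies. Up to sign, the resulting character $\psi$ is determined by $u$ alone and also by $v$ alone. We may therefore take the same $\psi$ for almost every pair.

Thus $P(u),Q(v),U(w)$ are essentially the preimages under $\psi$ of intervals of lengths $h\alpha$, $h\delta$, $h\alpha+h\delta$, whose centers $c_f(u),c_g(v),c_U(w)$ satisfy
\begin{equation}\label{eq:centers}
c_U(v-u)=c_g(v)-c_f(u)\qquad\text{for almost every }(u,v)\in H^2.
\end{equation}
The centers are measurable: for instance, $e(c_f(u))$ is a positive multiple of $\int f(u+z)e(\psi(z))\,dm^\circ(z)$. This formula also gives $c_f(u+t)=c_f(u)-\psi(t)$ for $t\in K^\circ$.

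Fix $t\in H$. Comparing \eqref{eq:centers} at $(u,v)$ and at $(u+t,v+t)$ gives
\[
c_f(u)-c_f(u+t)=c_g(v)-c_g(v+t)\qquad\text{for almost every }(u,v)\in H^2.
\]
So both sides are almost everywhere equal to a constant $\chi(t)$. The map $\chi\colon H\to\T$ is additive and extends $\psi$. It is continuous because translation of $e(c_f)$ is continuous in $L^1(H)$. The functions $c_f+\chi$ and $c_g+\chi$ are invariant under every translation of $H$, so they are constant. As $\chi$ is surjective, we can write $c_f(u)=\chi(u_0-u)$ and $c_g(v)=\chi(v_0-v)$ with $u_0,v_0\in H$, and then $c_U(w)=\chi(v_0-u_0-w)$. For almost every $(u,z)\in H\times K^\circ$ we obtain
\[
f(u+z)=1\iff\|\psi(z)-c_f(u)\|<h\alpha/2\iff u+z\in u_0+W_\chi(h\alpha).
\]
The same computation applies to $g$ and $U$, and \eqref{eq:bohr} follows.
\end{proof}

\section{A compact model at a single scale}\label{sec:model}

Let $\T^*$ be the group of sequences $\xi=(\xi_s)$ in $\T$, where two sequences are identified if they agree on a set in $\U$. Its torsion subgroup is $\Q/\Z$, embedded by constant sequences. Call a subgroup $\Gamma\leq\T^*$ \emph{admissible} if it is countable, contains $\Q/\Z$, and satisfies
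\[
\ulim N_s\|\xi_s\|=\infty\qquad\text{for every }\xi\in\Gamma\setminus\{0\}.
\]

Given such a $\Gamma$, let $K$ be the dual of the discrete group $\Gamma$. It is compact and metrizable, and its characters are the elements of $\Gamma$. A sequence of integers $n=(n_s)$ defines a point $\iota(n)\in K$ by
\[
\xi(\iota(n))=\ulim n_s\xi_s\qquad(\xi\in\Gamma).
\]
We regard integers as constant sequences. For $S\subseteq\N$ put
\[
S^*=\{\iota(n):n_s\in S\text{ for all }s,\ \ulim n_s/N_s=0\}\supseteq\iota(S).
\]
Let $K_h$ be the kernel of the character $1/h\in\Gamma$. Its cosets $\iota(r)+K_h$ correspond bijectively to the residue classes $r+h\Z$. Every open subgroup of $K$ is some $K_h$, since its annihilator is a finite subgroup of $\Gamma$.

\begin{Theorem}[Compact model]\label{thm:model}
There are an admissible group $\Gamma$, with dual $K$, and Borel functions $f_A,f_B,f_D\colon[0,1]\times K\to[0,1]$ with the following properties, where $f_{S,x}=f_S(x,\cdot)$.
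\begin{enumerate}[label=\textup{(M\arabic*)},leftmargin=*]
\item\label{M1} $\int_0^1\int_{\iota(r)+K_h}f_{S,x}\,dm\,dx=d_\U(S\cap(r+h\Z))$ for $S\in\{A,B,D\}$, $h\in\N$ and $r\in\Z$.
\item\label{M2} $\int f_{A,x}\,dm=\alpha$ and $\int f_{B,x}\,dm=\beta$ for almost every $x$.
\item\label{M3} For almost every $x$, the following hold for all $a\in A^*$ and $b\in B^*$:
\[
f_{A,x}+f_{D,x}(\cdot+b)\leq1,\qquad f_{B,x}+f_{D,x}(\cdot+a)\leq1.
\]
\item\label{M4} $f_{A,x}(u)f_{B,t}(w)f_{D,x+t}(u+w)=0$ for almost every $(x,t,u,w)$ with $x+t\leq1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
\textbf{Step 1. The group.}
The subgroup $R=\{\xi\in\T^*:\ulim N_s\|\xi_s\|<\infty\}$ is divisible, so $\T^*=R\oplus\Lambda$ for some subgroup $\Lambda$. As $R$ is torsion-free, $\Lambda$ contains $\Q/\Z$. The sum of $e(n\xi_s)$ over any interval is $O(1/\|\xi_s\|)$. Approximation by step functions therefore gives, for Riemann integrable $\phi$,
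\begin{equation}\label{eq:osc}
\ulim\E_n\,\phi(n/N_s)e(n\xi_s)=0\qquad(\xi\notin R).
\end{equation}
In particular, phases $e(n\xi_s)$ taken from distinct cosets of $R$ are orthonormal with respect to $\ulim\E_n$. By Bessel's inequality, for any $S\subseteq\N$ the function $\xi\mapsto\ulim\E_n1_S(n)e(n\xi_s)$ vanishes outside countably many cosets of $R$. Choose a countable group $\Gamma$ with $\Q/\Z\leq\Gamma\leq\Lambda$ such that
\begin{equation}\label{eq:spec}
\ulim\E_n1_S(n)e(n\xi_s)=0\qquad(S\in\{A,B,D\},\ \xi\notin R+\Gamma).
\end{equation}
This group is admissible.

\textbf{Step 2. The functions.}
A \emph{test function} is a finite sum $F(x,k)=\sum_{\xi\in\Gamma}\phi_\xi(x)e(\xi(k))$ with $\phi_\xi\in C[0,1]$. Test functions are dense in $C([0,1]\times K)$ by the Stone--Weierstrass theorem. Put $F_s(n)=\sum_\xi\phi_\xi(n/N_s)e(n\xi_s)$. This operation respects sums, products and complex conjugation, for a set of $s$ in $\U$. By \eqref{eq:osc} we have $\ulim\E_nF_s=\int F$, and hence $\ulim\E_n|F_s|^2=\|F\|_2^2$.

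Let $S=(S_s)$ be a sequence of subsets of $\Z$. By the Cauchy--Schwarz inequality and the Riesz representation theorem, there is a unique $f_S\in L^2([0,1]\times K)$ such that
\begin{equation}\label{eq:def}
\int f_SF=\ulim\E_n1_{S_s}(n)F_s(n)\qquad\text{for every test function }F.
\end{equation}
Since $0\leq\int f_S|F|^2\leq\int|F|^2$ for all $F$, we have $0\leq f_S\leq1$. Constant sequences of sets define $f_A,f_B,f_D$.

The indicator function of $\iota(r)+K_h$ is a test function, and its $F_s$ is the indicator function of $r+h\Z$. This gives \ref{M1}. If $d(S)$ exists, then $\E_n1_S(n)\phi(n/N_s)\to d(S)\int\phi$ for every $\phi\in C[0,1]$. This gives \ref{M2}.

Let $b=\iota(n)$, where $n_s\in B$ and $\ulim n_s/N_s=0$. A change of variable in \eqref{eq:def} shows that the sequence $(D-n_s)$ is represented by $f_D(x,k+b)$. As $A$ and $D-n_s$ are disjoint, their union is represented by $f_A(x,k)+f_D(x,k+b)$, which is therefore at most $1$. Apply this to a countable dense subset of $B^*$. By continuity of translation in $L^1(K)$, the first inequality of \ref{M3} follows for all $b\in B^*$, with a single exceptional null set of $x$. The second is proved in the same way.

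\textbf{Step 3. Counting sums.}
For functions on $[N_s]$ put $\widehat g(y)=\E_ng(n)e(ny)$ and
\[
T_s(g_1,g_2,g_3)=\frac1{N_s^2}\sum_{\substack{l,n\geq1\\ l+n\leq N_s}}g_1(l)g_2(n)g_3(l+n)
=N_s\int_\T\widehat g_1(y)\widehat g_2(y)\widehat g_3(-y)\,dy.
\]
Parseval's identity gives, for each $i\in\{1,2,3\}$,
\begin{equation}\label{eq:parseval}
|T_s(g_1,g_2,g_3)|\leq\|\widehat g_i\|_\infty\prod_{j\neq i}\big(\E_n|g_j|^2\big)^{1/2}.
\end{equation}
The continuous analogue of $T_s$ is
\[
T(F,F',F'')=\iint_{x+t\leq1}\iint_{K^2}F(x,u)F'(t,w)F''(x+t,u+w)\,du\,dw\,dx\,dt,
\]
which is bounded by the product of the three $L^2$ norms. For test functions,
\begin{equation}\label{eq:count}
\ulim T_s(F_s,F'_s,F''_s)=T(F,F',F'').
\end{equation}
It suffices to check this for single terms, with frequencies $\xi,\xi',\xi''$. If $\xi=\xi'=-\xi''$, it is the convergence of Riemann sums. Otherwise both sides vanish, the left side by the proof of \eqref{eq:osc} with step functions of two variables.

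Let $0<\epsilon<1$. For $S\in\{A,B,D\}$ choose a test function $F^S$ with $\|f_S-F^S\|_2\leq\epsilon$, and put $g_s=1_S-F^S_s$ on $[N_s]$. We claim that $\ulim\|\widehat g_s\|_\infty\leq\epsilon$. Let $|\widehat g_s|$ attain its maximum at $\xi_s$. If $\xi\notin R+\Gamma$, then $\ulim\widehat g_s(\xi_s)=0$ by \eqref{eq:osc} and \eqref{eq:spec}. Otherwise $\xi_s=c_s/N_s+\lambda_s$ with $\lambda\in\Gamma$ and $c=\ulim c_s\in\R$, and then
\[
|\ulim\widehat g_s(\xi_s)|=\Big|\int(f_S-F^S)(x,k)\,e(cx+\lambda(k))\,dk\,dx\Big|\leq\epsilon.
\]
This proves the claim. Now $T_s(1_A,1_B,1_D)=0$. Replacing the three arguments one at a time and using \eqref{eq:parseval} and \eqref{eq:count}, we get $T(F^A,F^B,F^D)=O(\epsilon)$. Hence $T(f_A,f_B,f_D)=O(\epsilon)$, and letting $\epsilon\to0$ proves \ref{M4}.
\end{proof}

\section{A fiberwise inverse theorem}\label{sec:fiber}

We now apply Proposition~\ref{prop:compact} to the fibers of the model.

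\begin{Theorem}\label{thm:fiber}
There are $h\in\N$ with $h(\alpha+\delta)\leq1$ and $a_0,b_0\in\{0,\dots,h-1\}$ such that $A+a_0\subseteq h\N$ and the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item\label{F1} For almost every $x$, the functions $f_{A,x}$, $f_{D,x}$ and $1-f_{B,x}$ vanish outside $K_h-\iota(a_0)$, $K_h-\iota(a_0+b_0)$ and $K_h-\iota(b_0)$, respectively.
\item\label{F2} If $h(\alpha+\delta)<1$, then there is a character $\chi$ of $K_h$, nontrivial on $K^\circ$, such that for almost every $x$ these three functions are the indicator functions of translates of $W_\chi(h\alpha)$, $W_\chi(h\delta)$ and $W_\chi(h\alpha+h\delta)$, respectively.
\end{enumerate}
\end{Theorem}

\begin{proof}
\textbf{Step 1. The difference sets.}
For $0\leq t<1$ and $w\in K$ define
\[
\rho(t,w)=\int_0^{1-t}\!\!\int_Kf_{A,x}(u)f_{D,x+t}(u+w)\,du\,dx,\qquad U_t=\{w:\rho(t,w)>0\}.
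\]
By Fubini's theorem, for every $t$ and almost every $x\leq1-t$, the triple $(f_{A,x},f_{D,x+t},U_t)$ satisfies hypothesis \ref{hyp:a} of Proposition~\ref{prop:compact}. By \ref{M4} and \ref{M2}, for almost every $t$ we have
\begin{equation}\label{eq:Ut}
1_{U_t}\leq1-f_{B,t}\qquad\text{and so}\qquad m(U_t)\leq1-\beta=\alpha+\delta.
\end{equation}
The function $\rho$ is continuous, being a convolution of two $L^2$ functions on $\R\times K$. So every point of $U_0$ lies in $U_t$ for all small $t$. Letting $t\to0$ through values that satisfy \eqref{eq:Ut}, we obtain from Fatou's lemma that
\begin{equation}\label{eq:U0}
m(U_0)\leq\alpha+\delta.
\end{equation}

\textbf{Step 2. Equal positions.}
Average the first inequality of \ref{M3} over $K^\circ$. For almost every $x$, this gives $f_{A,x}^\circ+f_{D,x}^\circ(\cdot+w)\leq1$ for all $w\in\iota(B)+K^\circ$. Since $B$ meets every residue class, $\iota(B)$ meets every coset of every open subgroup, so $\iota(B)+K^\circ$ is dense in $K$. The inequality therefore holds for all $w\in K$. By Fubini's theorem, $f_{A,x}$ and $f_{D,x}$ satisfy hypothesis \ref{hyp:b}.

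Proposition~\ref{prop:compact} and \eqref{eq:U0} now give $\int f_{D,x}\,dm\leq\delta$ for almost every $x$; this is trivial when the integral is zero. By \ref{M1}, these integrals have average $\delta$, so almost all of them equal $\delta$. Thus for almost every $x$ the triple $(f_{A,x},f_{D,x},U_0)$ is in the equality case of Proposition~\ref{prop:compact}. The subgroup $H=K_h$ is determined by $U_0$, so it does not depend on $x$, and \eqref{eq:cosets} shows that $h(\alpha+\delta)\leq1$. If $h(\alpha+\delta)<1$, then for the same reason we can use one character $\chi$ for almost all $x$.

\textbf{Step 3. Different positions.}
We now know that $\|f_{A,x}^\circ\|_\infty=h\alpha$ and $\|f_{D,x}^\circ\|_\infty=h\delta$ for almost every $x$. So for almost every $t$ and almost every $x\leq1-t$, the triple $(f_{A,x},f_{D,x+t},U_t)$ also satisfies \ref{hyp:b}, and by \eqref{eq:Ut} it is in the equality case. Its subgroup and character are those of Step~2, since $f_{A,x}$ determines them. Moreover $m(U_t)=1-\beta$, so \eqref{eq:Ut} gives $1-f_{B,t}=1_{U_t}$ for almost every $t$. This proves \ref{F2}.

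\textbf{Step 4. The residue classes.}
Let $P_x,Q_x,E_t\in K/K_h$ be the cosets that carry $f_{A,x}$, $f_{D,x}$ and $1_{U_t}$. By \eqref{eq:cosets}, for almost all $x$ and $t$ with $x+t\leq1$,
\[
E_0=Q_x-P_x\qquad\text{and}\qquad E_t=Q_{x+t}-P_x.
\]
For almost every $x$, \ref{M3} gives $f_{D,x}(\cdot+\iota(a))\leq1-f_{B,x}=1_{U_x}$ for all $a\in A$, so $\iota(A)$ lies in the single coset $Q_x-E_x$. Hence $A+a_0\subseteq h\N$ for some $a_0\in\{0,\dots,h-1\}$. By \ref{M1}, it follows that $P_x=K_h-\iota(a_0)$ for almost every $x$. Write $E_0=K_h-\iota(b_0)$. The two displayed identities give $Q_x=K_h-\iota(a_0+b_0)$ and then $E_t=E_0$, for almost all $x$ and $t$. This proves \ref{F1}.
\end{proof}

\section{Completing the proof}\label{sec:end}

We deduce Theorem~\ref{thm:ultra}. Take $h,a_0,b_0$ from Theorem~\ref{thm:fiber} and put $B'=B\cap(h\Z-b_0)$. By hypothesis, $B'$ meets every residue class contained in $h\Z-b_0$.

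\subsection{The periodic case}

Suppose $h(\alpha+\delta)=1$, that is, $\beta=1-1/h$. By Theorem~\ref{thm:fiber}\ref{F1} and \ref{M1}, the part of $B$ in each class modulo $h$ other than $-b_0$ has $d_\U$-density $1/h$. Hence $d_\U(B')=0$, which gives the assertion about $B$ in \eqref{eq:per}.

In the same way, $D$ lies in $C=h\Z-a_0-b_0$ up to a set of $d_\U$-density zero. So $d_\U(C\setminus D)=1/h-\delta=\alpha$. For every $b\in B'$, the set $A+b$ is contained in $C\setminus D$ and has density $\alpha$. These translates of $A$ therefore all agree up to $d_\U$-density zero, and the group $\{t\in\Z:d_\U(A\triangle(A+t))=0\}$ contains $B'-B'$. Since $B'-B'$ lies in no proper subgroup of $h\Z$, this group contains $h$. This proves \eqref{eq:per}.

\subsection{The Bohr case}

Suppose $h(\alpha+\delta)<1$. Fix one $x$ for which \ref{M3} and both parts of Theorem~\ref{thm:fiber} hold, and write
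\[
f_{A,x}=1_{u+W_\chi(h\alpha)},\qquad f_{D,x}=1_{v+W_\chi(h\delta)},\qquad 1-f_{B,x}=1_{w+W_\chi(h\alpha+h\delta)}.
\]
Extend $\chi$ to a character $\xi\in\Gamma$ of $K$. It has infinite order, because it is nontrivial on $K^\circ$. Put $\theta=\ulim\xi_s$, so that $\xi(\iota(n))=n\theta$ for $n\in\Z$.

If $a\in A^*$, then by \ref{M3} the set $v-a+W_\chi(h\delta)$ is contained in $w+W_\chi(h\alpha+h\delta)$ up to a null set. Hence $\|\xi(v-w)-\xi(a)\|\leq h\alpha/2$. If $b\in B'$, then $u+W_\chi(h\alpha)$ and $v-\iota(b)+W_\chi(h\delta)$ lie in the same coset of $K_h$, and by \ref{M3} their intersection is null. Hence $\|\xi(v-u)-b\theta\|\geq h(\alpha+\delta)/2$. So there are a closed interval $I_0$ of length $h\alpha$ and an open interval $V$ of length $h(\alpha+\delta)$ such that
\begin{equation}\label{eq:trap}
\xi(A^*)\subseteq I_0\qquad\text{and}\qquad b\theta\notin V\quad\text{for all }b\in B'.
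\end{equation}

\begin{Lemma}\label{lem:irr}
The frequency $\theta$ is irrational.
\end{Lemma}

\begin{proof}
Suppose not, and let $q$ be the order of $h\theta$ in $\T$. The points $b\theta$ with $b\in B'$ fill a coset of $\frac1q\Z/\Z$, and they avoid $V$. So $h(\alpha+\delta)\leq1/q$, and in particular $qh\alpha<1$.

Put $\eta=q(\xi-\theta)$, a nonzero element of $\Gamma$. Since $qa\theta=-qa_0\theta$ for every $a\in A$, it follows from \eqref{eq:trap} that $\eta(A^*)$ lies in $\{qy+qa_0\theta:y\in I_0\}$, an interval of length $qh\alpha<1$.

We reach a contradiction by showing that $\eta(A^*)=\T$. Represent $\eta$ by nonzero real numbers $\eta_s\in[-\frac12,\frac12]$. Then $\ulim\eta_s=0$ by the definition of $\theta$, and $\ulim N_s|\eta_s|=\infty$ because $\Gamma$ is admissible. Given $y>0$, let $n_s$ be the least element of $A$ that exceeds $y/|\eta_s|$. Since $d(A)$ exists and is positive, the ratio of consecutive elements of $A$ tends to $1$. Hence $\ulim n_s|\eta_s|=y$ and $\ulim n_s/N_s=0$. So $\iota(n)\in A^*$ and $\eta(\iota(n))=\pm y\bmod1$, with a sign that does not depend on $y$.
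\end{proof}

Set $I=I_0+a_0\theta$ and $J=\T\setminus(V+b_0\theta)$. As $\iota(A)\subseteq A^*$, \eqref{eq:trap} gives both inclusions in case~\ref{case:bohr} of Theorem~\ref{thm:main}. By Lemma~\ref{lem:irr} the multiples of $h\theta$ are equidistributed, so the right-hand sides of these inclusions have densities $\alpha$ and $1-(\alpha+\delta)=\beta$. These are the densities of the left-hand sides. This completes the proof of Theorem~\ref{thm:ultra}, and hence of Theorem~\ref{thm:main}.\qed

\section{An example with a varying residue class}\label{sec:example}

The following construction, a variation on those in \cite[Section 15]{AR26}, shows that $b_0(s)$ cannot always be taken constant.

\begin{Proposition}
There are $A,B,\bN$ that satisfy the hypotheses of Theorem~\ref{thm:main} and for which $d_{\bN}(B\cap2\N)$ does not exist. For these sets case~\ref{case:bohr} fails, and so does case~\ref{case:per} with any constant $b_0$.
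\end{Proposition}

\begin{proof}
Let $N_s=2^{3^s}$ for $s\geq0$, and put
\[
A=\{n\in2\N:\lfloor\sqrt n\rfloor\text{ is even}\},\qquad
B=\bigcup_{s\geq1}\{n\in\N:N_{s-1}<n\leq N_s,\ n\equiv s\bmod2\}.
\]
Then $d(A)=1/4$ and $d(B)=1/2$. The set $B$ contains arbitrarily long runs of consecutive even numbers and of consecutive odd numbers, so it meets every residue class.

We count $(A+B)\cap[N_s]$ by parity. The translate $4+B$ contains all but $o(N_s)$ of the integers in $[N_s]$ that have the parity of $s$. A sum $a+b\leq N_s$ of the other parity has $b\leq N_{s-1}=N_s^{1/3}$. Since $A\cap[N_s]$ is a union of $O(N_s^{1/2})$ progressions of difference $2$, at most $|A\cap[N_s]|+O(N_s^{5/6})$ integers arise in this way. One fixed $b\in B$ of the relevant parity already produces $|A\cap[N_s]|-O(1)$ of them. Therefore $d_{\bN}(A+B)=\frac12+\frac14=d(A)+d(B)$.

The ratio $|B\cap2\N\cap[N_s]|/N_s$ tends to $1/2$ along even $s$ and to $0$ along odd $s$. On the other hand, $d_{\bN}(B\cap2\N)$ would exist in case~\ref{case:bohr} by equidistribution, and in case~\ref{case:per} with constant $b_0$ by periodicity.
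\end{proof}

\end{document}
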